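\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\allowdisplaybreaks
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbf R^n}
\newcommand{\cd}{\mathcal D}
\newcommand{\cs}{\mathcal S}
\newcommand{\cn}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\bj}{\mathbf j}
\newcommand{\av}[1]{\langle #1\rangle_S}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Sharp weights for multilinear Poincar\'e inequalities]{Sharp weight conditions in multilinear Poincar\'e inequalities for H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maldonado, Moen and Naibo proved a weighted $(p,q)$-Poincar\'e inequality for $m$-fold products under a power bump condition. We show that no bump at all is needed when $1/m\le p\le 1$. For $p>1$ only the weight on the left needs a bump, and we find the sharp Orlicz condition for it. For $m\ge2$ and Muckenhoupt weights on the right, we characterize the measures for which the inequality holds, for all $p\le q$, by a condition on single balls. The main tool is a representation formula in which all the factors and their gradients are integrated over sets with bounded overlap.
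\end{abstract}

\maketitle

\section{Introduction and main results}

The Poincar\'e inequality $\|f-f_B\|_{L^q(B)}\le C\|\nabla f\|_{L^p(B)}$, where $f_B=\fint_Bf\,dx$ is the mean of $f$ over a ball $B$, breaks down for $p<1$; see \cite{BK}. Maldonado, Moen and Naibo \cite{MMN} found a replacement for products of functions, valid in the subelliptic setting.

Let $Y=\{Y_k\}_{k=1}^M$ be smooth vector fields satisfying H\"ormander's condition on a bounded connected open set $\Omega\subset\rn$. Let $\rho$ be their Carnot-Carath\'eodory metric and let $\Omega_0\subset\subset\Omega$ be open. Throughout,
\begin{equation}\label{exp}
1\le p_1,\dots,p_m\le\infty,\qquad \frac1p=\frac1{p_1}+\dots+\frac1{p_m},\qquad p\le q<\infty .
\end{equation}
Given a ball $B=B_\rho(x_0,R)\subset\overline{\Omega_0}$, a finite Borel measure $\nu$ on $B$ and weights $0<v_i<\infty$, the inequality in question is
\begin{equation}\label{P}
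\Big\|\prod_{k=1}^mf_k-\prod_{k=1}^m(f_k)_B\Big\|_{L^q(\nu)}\le \cC\sum_{k=1}^m\|v_kYf_k\|_{L^{p_k}(B)}\prod_{i\ne k}\|v_if_i\|_{L^{p_i}(B)} .
\end{equation}
Theorem 1 of \cite{MMN} gives \eqref{P} on small balls, for $1<p_i<\infty$ and $d\nu=u^q\,dx$, provided that for some $t>1$
\begin{equation}\label{bump}
\sup_{D}\ \operatorname{diam}_\rho(D)\,|D|^{\frac1q-\frac1p}\Big(\fint_Du^{qt}\Big)^{\frac1{qt}}\prod_{i=1}^m\Big(\fint_Dv_i^{-tp_i'}\Big)^{\frac1{tp_i'}}<\infty .
\end{equation}
Here $D$ runs over the $\rho$-balls centered in $\overline{\Omega_0}$. For $q\le1$ the exponent $t$ may be dropped from $u$, but it is kept on every $v_i$. The potential estimates in \cite[Theorem 3]{MMN} allow Orlicz bumps in place of the powers, again on every $v_i$. Condition \eqref{bump} is also the hypothesis of the higher-order theory in \cite{MN}; see \cite{BMMN} for related bilinear inequalities.

Our aim is to decide which of these bumps are really needed. Call a real function on $B$ \emph{admissible} if it is bounded and locally Lipschitz in the Euclidean sense; this class contains $C^1(\overline B)$. Let $\cC_B$ be the best constant in \eqref{P} over all admissible $f_1,\dots,f_m$ for which the norms on the right are finite. A \emph{relative ball} is a set $D=B(x,r):=B_\rho(x,r)\cap B$ with $x\in B$, and we write $r(D)=r$ and $\tau D=B(x,\tau r)$. Put
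\[
\alpha(D)=\frac{r(D)}{|D|^m}\prod_{i=1}^m\|v_i^{-1}\|_{L^{p_i'}(D)},\qquad
[\nu,\vec v]=\sup_{r(D)\le3R}\alpha(D)\,\nu(D)^{1/q}.
\]
For $d\nu=u^q\,dx$ this is the quantity in \eqref{bump} with $t=1$, localized to $B$. For a Young function $\Psi$, normalized by $\Psi(1)=1$, let $\|u\|_{\Psi,D}=\inf\{\lambda>0:\fint_D\Psi(u/\lambda)\le1\}$ and
\[
[u,\vec v]_\Psi=\sup_{r(D)\le3R}\alpha(D)\,|D|^{1/q}\,\|u\|_{\Psi,D}.
\]

\begin{theor}\label{main}
Assume \eqref{exp}. There is $r_0=r_0(\Omega,\Omega_0,Y)>0$ such that the following holds for every $\rho$-ball $B\subset\overline{\Omega_0}$ of radius $R<r_0$.
\begin{enumerate}[\rm(a)]
\item If $p\le1$, then $\cC_B\le C\,[\nu,\vec v]$.
\item If $p>1$, $d\nu=u^q\,dx$ and
\begin{equation}\label{dini}
\int_1^\infty\Big(\frac{s^q}{\Psi(s)}\Big)^{p'/q}\,\frac{ds}s<\infty,
\end{equation}
then $\cC_B\le C\,[u,\vec v]_\Psi$.
\end{enumerate}
The constant $C$ depends only on $\Omega$, $\Omega_0$, $Y$, the exponents and, in {\rm(b)}, on $\Psi$.
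\end{theor}

Thus the weights $v_i$ never need a bump. In the range $p\le1$, for which \eqref{P} was designed, one may take $t=1$ for every $q\ge p$ and replace $u^q\,dx$ by any measure. The endpoints $p_i=1$, $p_i=\infty$ and $p=1/m$ are included.

If the weights on the right have some regularity, the last bump disappears too, and the condition becomes necessary. For $1\le s<\infty$ we write $v^s\in A_s$ if $\|v\|_{L^s(D)}\|v^{-1}\|_{L^{s'}(D)}\le C|D|$ for all relative balls $D$.

\begin{theor}\label{char}
Let $m\ge2$, assume \eqref{exp}, and let $B$ be as in Theorem \ref{main}.
\begin{enumerate}[\rm(a)]
\item If $p_i<\infty$ and $v_i^{p_i}\in A_{p_i}$ for at least two indices $i$, then $\cC_B\le C\,[\nu,\vec v]$.
\item If $p_i<\infty$ and $v_i^{p_i}\in A_{p_i}$ for all $i$, then
\begin{equation}\label{balance}
\cC_B\approx[\nu,\vec v]\approx\sup_{r(D)\le3R}\frac{r(D)\,\nu(D)^{1/q}}{\prod_{i=1}^m\|v_i\|_{L^{p_i}(D)}} .
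\end{equation}
\end{enumerate}
The constants depend only on $\Omega$, $\Omega_0$, $Y$, the exponents and the $A_{p_i}$ constants.
\end{theor}

For general weights, both the threshold $p=1$ and condition \eqref{dini} are sharp. Call a Young function $\Psi(s)=s^q\Lambda(s)$ \emph{regular} if $\Lambda$ is nondecreasing and, for each $\eta>0$, $\Lambda(\tau s)\le C_\eta\tau^\eta\Lambda(s)$ for $s,\tau\ge1$.

\begin{theor}\label{sharp}
Let $Y=\nabla$ in $\rn$, $n\ge2$. Assume \eqref{exp} with $p>1$ and $\kappa:=1+\frac nq-\frac np\ge0$. Let $\Psi$ be a regular Young function for which \eqref{dini} fails. Then there are $t>1$ and weights $u,v_1,\dots,v_m$ on $\rn$ such that
\begin{equation}\label{T}
T(D):=r(D)^\kappa\,\|u\|_{\Psi,D}\prod_{i=1}^m\Big(\fint_Dv_i^{-tp_i'}\Big)^{\frac1{tp_i'}}
\end{equation}
is bounded over all Euclidean balls of radius at most $3$, while for $d\nu=u^q\,dx$ we have $\cC_{B_N}\to\infty$ along a sequence of balls $B_N$ in the unit ball with radii tending to $0$.
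\end{theor}

For example, $\Psi(s)=s^q\log^\beta(e-1+s)$, $\beta\ge0$, is a sufficient bump exactly when $\beta>q/p'$. In particular, \eqref{bump} with $t=1$ is sufficient if and only if $p\le1$. The assumption $\kappa\ge0$ only excludes a trivial case: for $\kappa<0$, Lebesgue's differentiation theorem and \eqref{bump} with $t=1$ force $u=0$ a.e.

\begin{remark}
For $m=1$ much of Theorems \ref{main} and \ref{sharp} is known. Part (a) then has $p=1$. It goes back to Maz'ya \cite{Ma} and Meyers-Ziemer \cite{MZ}, and to Franchi-P\'erez-Wheeden \cite{FPW} for weights and vector fields; see also \cite{MPW}. For the Euclidean Sobolev inequality with $p>1$, the one-sided bump with $\beta>q/p'$ is due to Cruz-Uribe and Moen \cite{CM} if $p<q$, and to Bortz, Moen, Olivo, P\'erez and Rela \cite{BMOPR} if $p=q$. The latter paper also shows that the exponent $q/p'$ is sharp. Quantitative linear results under $A_\infty$ hypotheses are in \cite{LW}.

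The last quantity in \eqref{balance} is a multilinear form of the balance condition of Chanillo and Wheeden \cite{CW}. Theorem \ref{char} is false for $m=1<p$ (Remark \ref{two}). Its closest relatives are Maz'ya's multiplicative trace inequalities \cite[\S1.4]{Ma}, which are also governed by a condition on balls.
\end{remark}

\begin{remark}\label{nopot}
The proof in \cite{MMN} bounds the left side of \eqref{P} by a multilinear fractional integral. Two-weight estimates for this operator have since been studied through testing conditions and sparse forms; see, for instance, \cite{LS,HKST}. Theorem \ref{main}(a) cannot be obtained in this way, because $[\nu,\vec v]$ does not control even the weak type norm of the operator (Remark \ref{potential}).
\end{remark}

\begin{remark}
Let $q=p\le1$, $\nu\ne0$, and $W(x)=\sup r(D)^p\nu(D)/|D|$, the supremum being over $D\ni x$ with $r(D)\le3R$. The weights $v_i=W^{1/p_i}$ satisfy $[\nu,\vec v]\le1$. Hence Theorem \ref{main}(a) contains a multilinear version of the Meyers-Ziemer type inequality of \cite{FPW,BMOPR}. For $m=2$ and $p=1/2$ it reads
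\[
\Big(\int_B|fg-f_Bg_B|^{1/2}d\nu\Big)^2\lesssim\int_B|Yf|W\int_B|g|W+\int_B|f|W\int_B|Yg|W .
\]
\end{remark}

\begin{remark}
The range $p\le q$ cannot be enlarged in general. In $\rn$ let $q<p<n$ and $v_i=1$, and let $\nu$ be the natural measure on a compact Ahlfors regular subset of $B$ of dimension $q(n/p-1)$. Then $[\nu,\vec v]<\infty$. If every $f_k$ is a cutoff of the $r$-neighborhood of this set, the left side of \eqref{P} stays bounded below as $r\to0$, while the sum on the right is $O(r^{(n/p-1)(1-q/p)})$. We also stress that we claim the necessity of $[\nu,\vec v]<\infty$ only for Muckenhoupt weights.
\end{remark}

The representation formula behind these results is stated in \S\ref{s:rep} and proved in \S\ref{s:proofrep}. Its weighted consequences are drawn in \S\ref{s:weights}. In \S\ref{s:main} we check the geometric hypotheses for H\"ormander vector fields and complete the proofs of Theorems \ref{main} and \ref{char}. The counterexamples are in \S\ref{s:sharp}.

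\section{A multilinear representation formula in spaces of homogeneous type}\label{s:rep}

In \S\S\ref{s:rep}--\ref{s:weights} we regard $B=B_\rho(x_0,R)$ as a metric space in its own right. ``Ball'' means relative ball, taken together with its center and radius. We use only the following three properties.
\begin{enumerate}[(H1)]
\item $0<|2D|\le C|D|$ for every ball $D$.
\item Given $x\in B$, $0\le s\le\rho(x,x_0)$ and $\eta>0$, there is $y\in B$ with $\rho(y,x_0)\le\rho(x,x_0)-s$ and $\rho(x,y)\le s+\eta$.
\item If $D=B(z,r)$ with $\rho(z,x_0)+r\le R$, then $\fint_D|f-f_D|\le Cr\fint_D|Yf|$ for all admissible $f$.
\end{enumerate}
Constants are \emph{structural} if they depend only on $m$ and on the constants in (H1) and (H3). We denote by $M$ the uncentered Hardy-Littlewood maximal operator of the space $B$.

For $j\ge0$ let $r_j=2^{-j}R$, and let $Z_j$ be a maximal $r_j/8$-separated subset of $\{z:\rho(z,x_0)\le R-r_j\}$. Set
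\[
\cd_j=\{B(z,r_j):z\in Z_j\},\qquad\cd=\bigcup_{j\ge0}\cd_j .
\]
Each $\cd_j$ is finite, $\cd_0=\{B\}$, and (H3) applies to every ball in $\cd$.

\begin{lemma}\label{geom}
The family $\cd$ has the following properties.
\begin{enumerate}[\rm(i)]
\item For each $j$ the balls $3D$, $D\in\cd_j$, cover $B$, and $\sum_{D\in\cd_j}\chi_{9D}\le C$.
\item If $D,D'\in\cd$, $r(D)<r(D')$ and $\tau D\cap\tau D'\ne\emptyset$, then $3\tau D\subset3\tau D'$.
\item There is a structural $\theta\in(0,\frac12]$ such that every $D\in\cd_j$, $j\ge1$, has a \emph{parent} $\widehat D\in\cd_{j-1}$ with $\frac12D\subset\widehat D$ and $|\frac12D|\ge2\theta\max(|D|,|\widehat D|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in B$ and apply (H2) with $s=\min(r_j,\rho(x,x_0))$ and $\eta=r_j/4$. The resulting point $y$ satisfies $\rho(x,y)\le5r_j/4$ and $\rho(y,x_0)\le R-r_j$, so it lies within $r_j/8$ of $Z_j$. This gives the covering property. The bounded overlap follows from (H1) and the separation of $Z_j$.

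If $x\in Z_j$ and $j\ge1$, the same $y$ satisfies $\rho(y,x_0)\le R-r_{j-1}$. Hence some $\hat z\in Z_{j-1}$ has $\rho(x,\hat z)\le3r_j/2$. For $D=B(x,r_j)$ and $\widehat D=B(\hat z,2r_j)$ we get $\frac12D\subset\widehat D\subset4D$, and (iii) follows from (H1). Finally, (ii) is the triangle inequality, since $r(D)\le r(D')/2$.
\end{proof}

\begin{definition}
A countable family $\cs$ of pairs $S=(D,E)$, with $D\in\cd$ and $E\subset D$ measurable, is \emph{sparse} if
\[
|E|\ge\gamma|D|\quad\text{for all }S\in\cs,\qquad\sum_{S\in\cs}\chi_E\le C,
\]
with structural constants $\gamma,C>0$. Repetitions are allowed, but the two conditions imply that each ball occurs in a bounded number of pairs. We write $\av g=|D|^{-1}\int_E|g|\,dx$.
\end{definition}

\begin{theor}[Representation formula]\label{rep}
Let $f_1,\dots,f_m$ be admissible. There are a sparse family $\cs$ and numbers $d_S\ge0$ such that
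\begin{equation}\label{R1}
\Big|\prod_{k=1}^mf_k(x)-\prod_{k=1}^m(f_k)_B\Big|\le\sum_{S\in\cs}d_S\,\chi_{3D}(x)\qquad\text{for every }x\in B,
\end{equation}
and, with a structural constant $C$,
\begin{align}
d_S&\le C\,r(D)\sum_{k=1}^m\av{Yf_k}\prod_{i\ne k}\av{f_i},\label{R2}\\
d_S&\le C\prod_{i=1}^m\av{f_i}.\label{R3}
\end{align}
\end{theor}

\begin{remark}
The discretization of the potential in \cite{MMN} produces integrals over whole balls. Summing them requires maximal functions of the data, and this is the source of the bumps on the $v_i$. In \eqref{R2} every integral, including that of the gradient, is taken over $E$ alone, so H\"older's inequality will suffice. The proof combines Maz'ya's truncation method \cite{Ma} with a stopping time on quantiles in the spirit of Lerner's formula \cite{Le}. We apply these to cutoffs of the \emph{joint} level sets of $(f_1,\dots,f_m)$.
\end{remark}

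\section{Proof of Theorem \ref{rep}}\label{s:proofrep}

We first treat a single admissible function $\psi:B\to[0,1]$. For $D\in\cd$ let
\[
b(D)=\min\big\{t\ge0:\ |D\cap\{\psi>t\}|\le\tfrac\theta2|D|\big\}.
\]
Write $D\prec D'$ if $r(D)<r(D')$ and $3D\subset3D'$. This relation is transitive. By Lemma \ref{geom}(ii) it holds whenever $r(D)<r(D')$ and $D\cap D'\ne\emptyset$; in particular $D\prec\widehat D$. Proceeding from larger to smaller radii, define
\[
a(D)=\max\{b(D'):\ D'\text{ is selected and }D\prec D'\},
\]
with $\max\emptyset=0$, and \emph{select} $D$ if $|D\cap\{\psi>a(D)\}|>\theta|D|$. A selected ball has $0\le a(D)<b(D)\le1$, and we put
\[
E_D=D\cap\{a(D)<\psi\le b(D)\}.
\]

\begin{lemma}\label{stop}
With $D$ ranging over the selected balls, the following hold.
\begin{enumerate}[\rm(i)]
\item $|E_D|\ge\frac\theta2|D|$, $\ |D\cap\{\psi\ge b(D)\}|\ge\frac\theta2|D|$, and $\sum_D\chi_{E_D}\le C$. Moreover, the balls with $b(D)=1$ have bounded overlap.
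\item $\psi(x)\le\sum_D(b(D)-a(D))\chi_{3D}(x)$ for every $x\in B$.
\item If $r(D)<R$, then $|D\cap\{\psi\le a(D)\}|\ge\theta|D|$ and
\[
b(D)-a(D)\le C\,\frac{r(D)}{|D|}\int_{E_D}|Y\psi|\,dx .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inequality follows from the selection rule and the definition of $b(D)$. For the second, let $t\uparrow b(D)$ in $|D\cap\{\psi>t\}|>\frac\theta2|D|$. If two selected balls with $r(D)<r(D')$ meet, then $b(D')\le a(D)<1$. Hence $E_D\cap E_{D'}=\emptyset$ and $b(D')\ne1$. Both overlap statements therefore reduce to balls of one radius, and follow from Lemma \ref{geom}(i).

(ii) Let $0\le t<\psi(x)$. By continuity there is a small $P\in\cd$ with $x\in3P$ and $\psi>t$ on $P$. If $a(P)\le t$, then $P$ is selected and $b(P)>t$. If $a(P)>t$, there is a selected $D'\succ P$ with $b(D')>t$. In either case there are selected balls $D$ with $x\in3D$ and $b(D)>t$. Take one of largest radius. Then $a(D)\le t$, since otherwise there would be a larger one. Thus the intervals $[a(D),b(D))$ with $x\in3D$ cover $[0,\psi(x))$.

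(iii) Write $a=a(D)$ and $b=b(D)$. If $\widehat D$ is selected, then $a\ge b(\widehat D)$. If it is not, we use that $a\ge a(\widehat D)$, by transitivity. In both cases $|\widehat D\cap\{\psi>a\}|\le\theta|\widehat D|$. By Lemma \ref{geom}(iii),
\[
|D\cap\{\psi\le a\}|\ge|\tfrac12D|-\theta|\widehat D|\ge\tfrac12|\tfrac12D|\ge\theta|D| .
\]
So the function $g=\min(\max(\psi,a),b)$ takes each of the values $a$ and $b$ on a subset of $D$ of measure at least $\frac\theta2|D|$. Consequently $b-a\le C\fint_D|g-g_D|$. Now apply (H3), noting that $|Yg|=|Y\psi|\chi_{\{a<\psi<b\}}$ a.e.
\end{proof}

We turn to the product. Put $F=\prod_kf_k$, $c_k=(f_k)_B$ and $c=\prod_kc_k$.

\medskip\noindent{\it Step 1: cutoffs of the joint level sets.}
Fix a $2$-Lipschitz function $\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[1,2]$ and to $0$ outside $(\frac12,4)$. Let
\[
J=\{\bj\in\mathbf Z^m:\ |c_k|\le2^{j_k-2}\text{ for some }k\},\qquad
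\psi_{\bj}=\prod_{k=1}^m\varphi(2^{-j_k}|f_k|).
\]
The function $\psi_{\bj}$ vanishes outside $U_{\bj}=\{2^{j_k-1}<|f_k|<2^{j_k+2}\text{ for all }k\}$, and $\sum_{\bj}\chi_{U_{\bj}}\le3^m$. If $c\ne0$, also let
\[
\psi_*=\min\big(1,\ 2\max_k|f_k/c_k-1|\big).
\]
If $c=0$, all terms involving $\psi_*$ are omitted. We claim that everywhere in $B$
\begin{equation}\label{split}
|F-c|\le C_m\Big(|c|\,\psi_*+\sum_{\bj\in J}2^{j_1+\dots+j_m}\psi_{\bj}\Big).
\end{equation}
Where $\psi_*<1$, this is the Lipschitz continuity of the product near $(1,\dots,1)$. At any other point $|F-c|\le|c|\psi_*+|F|$. If $F\ne0$ there, choose $\bj$ with $2^{j_k}\le|f_k|<2^{j_k+1}$ for all $k$, so that $\psi_{\bj}=1$. If $\bj\in J$ we are done. Otherwise $|f_k|<8|c_k|$ for all $k$, so $c\neq0$ and $|F|\le8^m|c|\psi_*$. This proves \eqref{split}.

\medskip\noindent{\it Step 2: reduction to two estimates.}
Each term in parentheses in \eqref{split} has the form $\lambda_1\cdots\lambda_m\psi$, with $\lambda_k=|c_k|$ for $\psi=\psi_*$ and $\lambda_k=2^{j_k}$ for $\psi=\psi_{\bj}$. In both cases
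\begin{equation}\label{chain}
|Y\psi|\le2\sum_{k=1}^m\lambda_k^{-1}|Yf_k|\quad\text{a.e.}
\end{equation}
Apply Lemma \ref{stop} to each $\psi$. To each selected $D$ we attach the pair $S=(D,E)$, where
\[
E=\begin{cases}D&\text{if }r(D)=R,\text{ or if }\psi=\psi_*\text{ and }b(D)=1,\\ E_D&\text{otherwise,}\end{cases}
\]
and the number $d_S=C_m\lambda_1\cdots\lambda_m(b(D)-a(D))$. Let $\cs$ consist of all these pairs. Then \eqref{R1} follows from \eqref{split} and Lemma \ref{stop}(ii). Since $b(D)-a(D)\le1$, inequalities \eqref{R2} and \eqref{R3} will follow from
\begin{align}
\lambda_i&\le C\av{f_i}\qquad(1\le i\le m),\label{A}\\
b(D)-a(D)&\le C\,r(D)\sum_{k=1}^m\lambda_k^{-1}\av{Yf_k}.\label{B}
\end{align}

\medskip\noindent{\it Step 3: balls with $r(D)<R$.}
Since $E\supset E_D$, estimate \eqref{B} follows from \eqref{chain} and Lemma \ref{stop}(iii). For \eqref{A} it is enough that $|f_i|\ge\lambda_i/2$ on a subset of $E$ of measure at least $\frac\theta2|D|$. For $\psi_{\bj}$ the set $E_D\subset U_{\bj}$ will do. For $\psi_*$, note that $|f_i|\ge|c_i|/2$ wherever $\psi_*<1$. So we may take $E_D$ if $b(D)<1$, and $D\cap\{\psi_*\le a(D)\}$ if $b(D)=1$.

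\medskip\noindent{\it Step 4: the ball $D=B$.}
Here $E=B$ and $a(B)=0$. For $\psi_*$, estimate \eqref{A} is trivial. Also, by Lemma \ref{stop}(i),
\[
b(B)\le\frac2\theta\fint_B\psi_*\le C\sum_k|c_k|^{-1}\fint_B|f_k-c_k|,
\]
and (H3) gives \eqref{B}. If $B$ is selected for $\psi_{\bj}$, then $|U_{\bj}|>\theta|B|$, which gives \eqref{A}. As $\bj\in J$, there is $k$ with $|f_k-c_k|\ge2^{j_k-2}$ on $U_{\bj}$. Hence $b(B)\le1\le C2^{-j_k}\fint_B|f_k-c_k|$, and (H3) gives \eqref{B} again.

\medskip\noindent{\it Step 5: sparseness.}
We always have $|E|\ge\frac\theta2|D|$. The ball $B$ is selected for at most $3^m/\theta$ of the functions $\psi_{\bj}$, because its selection forces $|U_{\bj}|>\theta|B|$. The other sets $E$ coming from $\psi_{\bj}$ satisfy $\sum\chi_E\le C\chi_{U_{\bj}}$, and those coming from $\psi_*$ satisfy $\sum\chi_E\le C$, by Lemma \ref{stop}(i). Summing in $\bj$ completes the proof.\qed

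\section{Weighted estimates in Lebesgue and Orlicz spaces}\label{s:weights}

Fix admissible $f_1,\dots,f_m$, keep the notation $F$ and $c$, and let $\cs$ and $d_S$ be given by Theorem \ref{rep}. Constants may now also depend on the exponents. Put
\[
N_i=\|v_if_i\|_{L^{p_i}(B)},\qquad G_i=\|v_iYf_i\|_{L^{p_i}(B)},\qquad\cR=\sum_kG_k\prod_{i\ne k}N_i,
\]
all assumed finite. We discard the pairs with $\nu(3D)=0$, so that \eqref{R1} holds $\nu$-a.e.

For any functions $g_i$, H\"older's inequality and (H1) give
\begin{equation}\label{H1}
r(D)\prod_i\av{g_i}\le C\alpha(3D)\prod_i\|v_ig_i\|_{L^{p_i}(E)} .
\end{equation}
If $\cs'\subset\cs$ and $E\subset U$ for all $S\in\cs'$, then H\"older's inequality for sums and the bounded overlap of the sets $E$ give
\begin{equation}\label{H2}
\Big(\sum_{S\in\cs'}\prod_i\|v_ig_i\|_{L^{p_i}(E)}^p\Big)^{1/p}\le C\prod_i\|v_ig_i\|_{L^{p_i}(U)} .
\end{equation}
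In particular, with $\beta_S=\sum_k\|v_kYf_k\|_{L^{p_k}(E)}\prod_{i\ne k}\|v_if_i\|_{L^{p_i}(E)}$, we obtain from \eqref{R2}
\begin{equation}\label{key}
d_S\le C\alpha(3D)\beta_S,\qquad\Big(\sum_{S\in\cs}\beta_S^p\Big)^{1/p}\le C\cR .
\end{equation}

\begin{prop}\label{small}
If $p\le1$, then $\|F-c\|_{L^q(\nu)}\le C[\nu,\vec v]\,\cR$.
\end{prop}

\begin{proof}
Since $p\le1$, we have $|F-c|^p\le\sum_Sd_S^p\chi_{3D}$. By the triangle inequality in $L^{q/p}(\nu)$ and \eqref{key},
\[
\|F-c\|_{L^q(\nu)}^p\le\sum_Sd_S^p\,\nu(3D)^{p/q}\le C[\nu,\vec v]^p\sum_S\beta_S^p\le C[\nu,\vec v]^p\,\cR^p.\qedhere
\]
\end{proof}

\begin{prop}\label{orlicz}
If $p>1$ and \eqref{dini} holds, then $\|(F-c)u\|_{L^q(B)}\le C_\Psi[u,\vec v]_\Psi\,\cR$.
\end{prop}

\begin{proof}
Let $g\ge0$ be bounded and set $y_S=\|u\|_{\Psi,3D}^{-1}\fint_{3D}ug$. By \eqref{key},
\[
\int_B|F-c|\,ug\le\sum_Sd_S\int_{3D}ug\le C[u,\vec v]_\Psi\sum_S\beta_S|D|^{1/q'}y_S .
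\]
Put $\sigma=p'/q'\ge1$. By H\"older's inequality, \eqref{key} and duality, it suffices to prove
\begin{equation}\label{carleson}
\sum_S|D|^\sigma y_S^{p'}\le C_\Psi\|g\|_{L^{q'}(B)}^{p'} .
\end{equation}
The argument is the one used for Orlicz maximal operators in \cite{Pe,CM}.

Let $\overline\Psi(s)=\sup_{\tau>0}(s\tau-\Psi(\tau))$ and $\Phi=\overline\Psi\chi_{(1,\infty)}$. Since $\Psi(1)=1$, we have $\overline\Psi\le1+\Phi$. Young's inequality then gives $y_S/\lambda\le2+\fint_{3D}\Phi(g/\lambda)$ for $\lambda>0$. Thus $y_S>3\lambda$ implies $E\subset\{M(\Phi(g/\lambda))>1\}$. By sparseness and the weak type $(1,1)$ of $M$,
\[
\sum_{y_S>3\lambda}|D|^\sigma\le\Big(\sum_{y_S>3\lambda}|D|\Big)^\sigma\le C\Big(\int_B\Phi(g/\lambda)\,dx\Big)^\sigma .
\]
Integrate against $\lambda^{p'-1}d\lambda$ and use Minkowski's integral inequality:
\[
\sum_S|D|^\sigma y_S^{p'}\le C\int_0^\infty\Big(\int_B\lambda^{q'}\Phi(g/\lambda)\,dx\Big)^\sigma\frac{d\lambda}\lambda
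\le C\|g\|_{L^{q'}}^{p'}\int_1^\infty\Big(\frac{\overline\Psi(s)}{s^{q'}}\Big)^\sigma\frac{ds}s .
\]

It remains to see that the last integral is finite. For $l\ge0$ let $s_l=2^{-l-1}\Psi(2^l)$. We have $s\tau-\Psi(\tau)\le s$ for $\tau\le1$, and $s\tau-\Psi(\tau)\le2^{l+1}s\chi_{\{s>s_l\}}$ for $2^l\le\tau\le2^{l+1}$. Hence the integral is at most
\[
C+C\sum_{l\ge0}\big(2^ls_l^{1-q'}\big)^\sigma\le C+C\sum_{l\ge0}\Big(\frac{2^{lq}}{\Psi(2^l)}\Big)^{p'/q}.
\]
The series converges by \eqref{dini}, because $\Psi$ is nondecreasing.
\end{proof}

For Muckenhoupt weights we shall gain decay from the factors that are \emph{not} differentiated. Let $1<s<\infty$ and $w\in A_s$. We use the standard facts that $M$ is bounded on $L^s(w)$ (see \cite{Ca}) and that
\begin{equation}\label{Ap}
\Big(\fint_D|g|\Big)^sw(D)\le C\int_D|g|^sw .
\end{equation}
By \eqref{Ap}, $w$ is doubling and $w(9D)\le Cw(E)$ for $(D,E)\in\cs$. For $0<L\le R$ let
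\[
\cn_L=\sum_{S\in\cs,\ r(D)\le L}\chi_{9D}.
\]

\begin{lemma}\label{decay}
For admissible $f$ and $l=0,1,2,\dots$,
\[
\|f\chi_{\{\cn_L\ge l\}}\|_{L^s(w)}\le\frac C{(1+l)^2}\big(\|f\|_{L^s(w)}+L\|Yf\|_{L^s(w)}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $l$ exceeds a large structural constant. Choose $j$ with $r_j\le Ll^{-2}<2r_j$. The pairs of any one radius contribute a bounded amount to $\cn_L$, so $\cn_L-\cn_{r_j}\le C\log l\le l/2$.

Fix $P\in\cd_j$, and let $g\ge0$ vanish outside $3P$ and have norm $1$ in $L^{(2s)'}(w)$. If $r(D)\le r_j$ and $9D$ meets $3P$, then $D\subset13P$. Let $M_w$ be the maximal operator of the doubling measure $w\,dx$. Summing over these pairs,
\[
\int_B\cn_{r_j}\,gw\le C\sum_S\frac{w(E)}{w(9D)}\int_{9D}gw\le C\int_{13P}(M_wg)\,w\le Cw(P)^{1/(2s)} .
\]
By duality $\int_{3P}\cn_{r_j}^{2s}w\le Cw(P)$, and Chebyshev's inequality yields
\begin{equation}\label{cheb}
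w(3P\cap\{\cn_L\ge l\})\le Cl^{-2s}w(P).
\end{equation}

Next let $x\in3D$ with $D\in\cd$ and $r(D)<R$. Then $x\in3\widehat D$. Comparing $f_D$ and $f_{\widehat D}$ with the mean over $\frac12D$ and using (H3), we find $|f_D-f_{\widehat D}|\le Cr(D)M(|Yf|)(x)$. Start from an arbitrarily small such $D$ and pass to parents until $\cd_j$ is reached. By the continuity of $f$,
\[
|f(x)|\le\sum_{P\in\cd_j}|f_P|\chi_{3P}(x)+Cr_jM(|Yf|)(x).
\]
The second term has norm at most $Cl^{-2}L\|Yf\|_{L^s(w)}$. By Lemma \ref{geom}(i), \eqref{cheb} and \eqref{Ap}, the first has norm at most $Cl^{-2}\|f\|_{L^s(w)}$ on $\{\cn_L\ge l\}$.
\end{proof}

\begin{prop}\label{muck}
If $p>1$, and $p_i<\infty$ and $v_i^{p_i}\in A_{p_i}$ for at least two indices $i$, then $\|F-c\|_{L^q(\nu)}\le C[\nu,\vec v]\,\cR$.
\end{prop}

\begin{proof}
Note that $q>1$ and all $p_i>1$. We may assume that every $N_i$ is positive. Let
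\[
L=\min\big(R,\ \min_iN_i/G_i\big)>0 .
\]
Then $LG_i\le N_i$ for all $i$, and $L^{-1}\prod_iN_i\le\cR$ if $L<R$. For any $\cs'\subset\cs$ whose balls $3D$ have bounded overlap, the inequality $p\le q$ gives
\begin{equation}\label{layer}
\Big\|\sum_{S\in\cs'}d_S\chi_{3D}\Big\|_{L^q(\nu)}\le C\Big(\sum_{S\in\cs'}d_S^p\,\nu(3D)^{p/q}\Big)^{1/p}.
\end{equation}
We split $\cs$ into families of this kind.

Pairs with $r(D)>L$ exist only if $L<R$, and we group them by radius. By \eqref{layer}, \eqref{R3}, \eqref{H1} and \eqref{H2}, those of radius $r_j$ contribute at most $C[\nu,\vec v]r_j^{-1}\prod_iN_i$. The sum over $r_j>L$ is at most $C[\nu,\vec v]\cR$.

For $S=(D,E)$ with $r(D)\le L$, let $h(S)$ be the number of pairs $(D',E')\in\cs$ with $r(D)<r(D')\le L$ and $9D\subset9D'$. This number is finite. If $r(D)<r(D')\le L$ and $3D$ meets $3D'$, then $9D\subset9D'$ by Lemma \ref{geom}(ii), and so $h(S)>h(S')$. Hence the balls $3D$ with $h(S)=l$ have bounded overlap. Also $E\subset U_l:=\{\cn_L\ge l\}$ when $h(S)=l$. By \eqref{layer}, \eqref{R2}, \eqref{H1} and \eqref{H2}, these pairs contribute at most
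\[
C[\nu,\vec v]\sum_kG_k\prod_{i\ne k}\|v_if_i\|_{L^{p_i}(U_l)} .
\]
For each $k$ there is an index $i\ne k$ with $v_i^{p_i}\in A_{p_i}$. For that index, Lemma \ref{decay} and $LG_i\le N_i$ give $\|v_if_i\|_{L^{p_i}(U_l)}\le C(1+l)^{-2}N_i$. The contribution is therefore at most $C(1+l)^{-2}[\nu,\vec v]\cR$, which is summable in $l$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{char}}\label{s:main}

Recall that $\rho(x,y)$ is the infimum of the times needed to join $x$ to $y$ by an absolutely continuous curve $\zeta$ in $\Omega$ with $\zeta'=\sum_ka_kY_k(\zeta)$ and $\sum_ka_k^2\le1$. Under H\"ormander's condition it is a metric that induces the Euclidean topology. We need three known facts. There are $r_1,C_1>0$, depending on $\Omega$, $\Omega_0$ and $Y$, such that for $x\in\overline{\Omega_0}$ and $0<r<r_1$:
\begin{enumerate}[(G1)]
\item $|B_\rho(x,2r)|\le C_1|B_\rho(x,r)|$, and $|B_\rho(x,\tau r)|\le C_1\tau|B_\rho(x,r)|$ for $0<\tau<1$. Both follow from the volume formula of Nagel, Stein and Wainger \cite{NSW}.
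\item For $D=B_\rho(x,r)$ and $f$ bounded and locally Lipschitz in $D$, we have $\int_D|f-f_D|\le C_1r\int_D|Yf|$. This is Jerison's inequality \cite{J}; for this form see also \cite[\S\S9, 11]{HK}.
\item There is a smooth $\phi$ with $0\le\phi\le1$, $\phi=1$ on $B_\rho(x,r)$, $\phi=0$ outside $B_\rho(x,C_1r)$, and $|Y\phi|\le C_1/r$; see Nagel and Stein \cite{NS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r_0=r_1/10$ and $R<r_0$. We check (H1)--(H3) with constants independent of $B$.

For (H2), take a curve as above from $x_0$ to $x$ with total time at most $\rho(x,x_0)+\eta$, and let $y$ be its position at time $\rho(x,x_0)-s$.

For (H1), let $x\in B$ and $r\le3R$. Applying (H2) with $s=\min(r/4,\rho(x,x_0))$ and $\eta=r/4$ gives $y\in B$ with $B_\rho(y,r/4)\subset B_\rho(x,r)\cap B$. By (G1),
\begin{equation}\label{thick}
|B(x,r)|\approx|B_\rho(x,r)|,\qquad x\in B,\ r\le3R .
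\end{equation}
Since $B(x,r)=B$ for $r\ge2R$, (H1) follows from \eqref{thick} and (G1).

The balls in (H3) are full $\rho$-balls, so (H3) is (G2). The theorem now follows from Propositions \ref{small} and \ref{orlicz}.
\end{proof}

\begin{remark}
Small $\rho$-balls have diameter comparable to their radius. So by \eqref{thick} and H\"older's inequality, the hypotheses of \cite[Theorem 1]{MMN} bound $[\nu,\vec v]$ uniformly in $B$. For $q>1$ they also bound $[u,\vec v]_\Psi$ with $\Psi(s)=s^{qt}$. Hence Theorem \ref{main} contains that theorem. Likewise, a weight satisfying the $A_s$ condition on $\rho$-balls satisfies it on relative balls, uniformly in $B$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{char}]
Part (a) is Proposition \ref{small} if $p\le1$ and Proposition \ref{muck} if $p>1$. In (b), H\"older's inequality and the $A_{p_i}$ condition give $\|v_i\|_{L^{p_i}(D)}\|v_i^{-1}\|_{L^{p_i'}(D)}\approx|D|$, which is the second equivalence in \eqref{balance}. It remains to prove that
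\begin{equation}\label{nec}
r\,\nu(D)^{1/q}\le C\,\cC_B\prod_i\|v_i\|_{L^{p_i}(D)},\qquad D=B(x,r),\ r\le3R .
\end{equation}

By (G1) there is a constant $\tau>0$ such that $|B_\rho(x,C_1r)|\le|B|/2$ for $x\in B$ and $r\le\tau R$. For such $r$ take $f_1=\dots=f_m=\phi$, with $\phi$ as in (G3). Then $\phi^m-(\phi_B)^m\ge1/2$ on $D$, and \eqref{P} gives
\[
\nu(D)^{1/q}\le C\,\cC_B\,r^{-1}\prod_i\|v_i\|_{L^{p_i}(C_1D)} .
\]
Since each $v_i^{p_i}$ is doubling, \eqref{nec} follows. For $\tau R<r\le3R$, cover $B$ by a bounded number of balls of radius $\tau R$, apply the previous case to each of them, and use $\|v_i\|_{L^{p_i}(B)}\le C\|v_i\|_{L^{p_i}(D)}$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s:sharp}

In this section all balls are Euclidean and $U$ is the unit ball. Let $\omega(s)=\Lambda(s^{n/q})^{-1/q}$ for $s\ge1$. Then $\omega\le1$ is nonincreasing, and $\int_1^\infty\omega(s)^{p'}ds/s=\infty$ because \eqref{dini} fails.

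\medskip\noindent{\it Step 1: a family of weights.}
For $0<\ep<1/2$ put $\delta(x)=\max(|x|,\ep)$ and
\[
u=\ep^{-n/q}\chi_{\{|x|<\ep\}},\qquad v_i=V_i(\delta),
\]
where for $r\ge\ep$
\[
V_1(r)=r^{1-n/p_1}\omega(r/\ep)^{-p'/p_1'},\qquad V_i(r)=r^{-n/p_i}\omega(r/\ep)^{p'/p_i}\quad(i\ge2).
\]
Note that $\prod_iV_i(r)^{-1}=r^{n/p-1}\omega(r/\ep)$. The function $v_i^{-tp_i'}$ is $\delta^{e_i}$ times a power of $\omega(\delta/\ep)$, with $e_1=t((n-1)p_1'-n)$ and $e_i\ge0$ for $i\ge2$. As $n\ge2$, we can fix $t>1$ with $e_1>-n$.

We claim that $T(D)\le C$ for all balls $D$, uniformly in $\ep$. We may assume that $D$ meets $\{|x|<\ep\}$. Let $r=r(D)$. If $r<\ep$, then $\ep\le\delta\le3\ep$ on $D$, and $T(D)\le C(r/\ep)^\kappa\le C$.

If $r\ge\ep$, then $D\subset\{|x|<3r\}$. By regularity, the ratio $\omega(\delta/\ep)/\omega(r/\ep)$ and its inverse are at most $C_\eta(r/\delta)^\eta$ there, for every $\eta>0$. Since $e_i>-n$, it follows that
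\[
\Big(\fint_Dv_i^{-tp_i'}\Big)^{\frac1{tp_i'}}\le CV_i(r)^{-1}.
\]
Moreover, with $s=r/\ep$ and $\lambda=r^{-n/q}/\omega(s)$,
\[
\fint_D\Psi(u/\lambda)\le s^{-n}\Psi\big(s^{n/q}\omega(s)\big)\le\omega(s)^q\Lambda(s^{n/q})=1 .
\]
Thus $\|u\|_{\Psi,D}\le r^{-n/q}/\omega(r/\ep)$. Multiplying these bounds proves the claim.

\medskip\noindent{\it Step 2: the test functions.}
On $U$ take $f_2=\dots=f_m=1$ and
\[
f_1(x)=\int_{\delta(x)}^1\omega(r/\ep)^{p'}\frac{dr}r,\qquad\text{and set}\quad A_\ep=\int_1^{1/\ep}\omega(s)^{p'}\frac{ds}s .
\]
Then $A_\ep\to\infty$ as $\ep\to0$, and $f_1=A_\ep$ where $u\ne0$. Also $0\le f_1\le\log(1/|x|)$, so $(f_1)_U\le C$. For small $\ep$ the left side of \eqref{P} is therefore at least a constant times $A_\ep$.

On the right only the term $k=1$ survives. We have $v_1|\nabla f_1|\le(\delta^{-n}\omega(\delta/\ep)^{p'})^{1/p_1}$, and $v_i=(\delta^{-n}\omega(\delta/\ep)^{p'})^{1/p_i}$ for $i\ge2$. So this term is at most $CA_\ep^{1/p}$, and
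\begin{equation}\label{blow}
\cC_U\gtrsim A_\ep^{1/p'}\to\infty .
\end{equation}
For fixed $\ep$ the $v_i$ are continuous, so $f_1$ can be made smooth by mollification without affecting \eqref{blow}.

\medskip\noindent{\it Step 3: gluing.}
Multiplying $u,v_1^{-1},\dots,v_m^{-1}$ by positive constants with product $1$ changes neither $T$ nor $\cC_U$. Since $T(U)\le C$, we may thus assume that each of the $m+1$ averages in $T(U)$ is at most $C$.

Choose balls $B_N$ with radii $R_N\to0$ such that the balls $2B_N$ are disjoint subsets of $U$. Transplant the weights with $\ep=\ep_N$ from $U$ to $B_N$ by a translation and a dilation. This multiplies both $T$ and the best constant by $R_N^\kappa\le1$. By \eqref{blow} we can choose $\ep_N$ so that $\cC_{B_N}\ge N$. Outside $\bigcup_NB_N$ put $u=0$ and $v_i=1$.

Let $D$ be a ball with $r(D)\le3$ and $T(D)\ne0$, so that $D$ meets some $\frac12B_N$. If $D\subset B_N$, then $T(D)\le C$ by Step 1. Otherwise every $B_K$ that meets $D$ has $R_K\le4r(D)$ and lies in $9D$. These balls have total measure at most $9^n|D|$, so all the averages in $T(D)$ are bounded by a constant. Hence $T(D)\le C$ in this case as well.\qed

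\begin{remark}\label{two}
Take $\Psi(s)=s^q$ and $p_1<\infty$ in Steps 1 and 2. Then $v_1^{p_1}=\delta^{p_1-n}$ belongs to $A_{p_1}$ uniformly in $\ep$, since $-n<p_1-n<n(p_1-1)$. So for $p>1$ one Muckenhoupt weight is not enough in Theorem \ref{char}(a), and \eqref{balance} fails for $m=1$.
\end{remark}

\begin{remark}\label{potential}
We justify Remark \ref{nopot}. Let $m=2$, $1<p_1,p_2<\infty$ and $\kappa\ge0$, and consider
\[
\mathcal I_1(g_1,g_2)(x)=\int_U\int_U\frac{g_1(y_1)g_2(y_2)}{(|x-y_1|+|x-y_2|)^{2n-1}}\,dy_1\,dy_2 .
\]
Keep $u$ and $\delta$ from Step 1, and let $v_1=\delta^{1-2n+n/p_1'}$ and $v_2=\ep^{n/p_2'}(\delta/\ep)^{2n}$. On a ball $D$ of radius $r\ge\ep$ that meets $\{|x|<\ep\}$ we have $\|v_1^{-1}\|_{L^{p_1'}(D)}\le Cr^{2n-1}$ and $\|v_2^{-1}\|_{L^{p_2'}(D)}\le C$. Smaller balls are handled as in Step 1. Thus $[u^q\,dx,\vec v]\le C$ uniformly in $\ep$.

Now take $g_1=\delta^{n-1}$ and $g_2=\ep^{-n}\chi_{\{|x|<\ep\}}$. Then $\mathcal I_1(g_1,g_2)\gtrsim\log(1/\ep)$ where $u\ne0$, whereas
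\[
\|v_1g_1\|_{L^{p_1}(U)}\|v_2g_2\|_{L^{p_2}(U)}\lesssim(\log(1/\ep))^{1/p_1}.
\]
Hence the norm of $\mathcal I_1$ into $L^{q,\infty}(u^q\,dx)$ tends to infinity as $\ep\to0$. For $p\le1$, Theorem \ref{main}(a) shows that the constant in \eqref{P} nevertheless stays bounded.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMMN} F. Bernicot, D. Maldonado, K. Moen and V. Naibo, \emph{Bilinear Sobolev-Poincar\'e inequalities and Leibniz-type rules}, J. Geom. Anal. 24 (2014); arXiv:1104.3942.

\bibitem{BMOPR} S. Bortz, K. Moen, A. Olivo, C. P\'erez and E. Rela, \emph{Weighted Sobolev inequalities via the Meyers--Ziemer framework: measures, isoperimetric inequalities, and endpoint estimates}, arXiv:2603.05382.

\bibitem{BK} S. Buckley and P. Koskela, \emph{Sobolev-Poincar\'e inequalities for $p<1$}, Indiana Univ. Math. J. 43 (1994), 221--240.

\bibitem{Ca} A. P. Calder\'on, \emph{Inequalities for the maximal function relative to a metric}, Studia Math. 57 (1976), 297--306.

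\bibitem{CW} S. Chanillo and R. L. Wheeden, \emph{Weighted Poincar\'e and Sobolev inequalities and estimates for weighted Peano maximal functions}, Amer. J. Math. 107 (1985), 1191--1226.

\bibitem{CM} D. Cruz-Uribe and K. Moen, \emph{A fractional Muckenhoupt-Wheeden theorem and its consequences}, Integral Equations Operator Theory 76 (2013), 421--446.

\bibitem{FPW} B. Franchi, C. P\'erez and R. L. Wheeden, \emph{Sharp geometric Poincar\'e inequalities for vector fields and non-doubling measures}, Proc. London Math. Soc. 80 (2000), 665--689.

\bibitem{HK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{HKST} N. Hatano, R. Kawasumi, H. Saito and H. Tanaka, \emph{Multilinear embedding theorem for fractional sparse operators}, arXiv:2604.17783.

\bibitem{J} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986), 503--523.

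\bibitem{Le} A. K. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. London Math. Soc. 42 (2010), 843--856.

\bibitem{LS} K. Li and W. Sun, \emph{Two weight norm inequalities for the bilinear fractional integrals}, Manuscripta Math. 150 (2016), 159--175.

\bibitem{LW} E. Lorist and C. Wagenaar, \emph{The two-weight fractional Poincar\'e-Sobolev sandwich}, arXiv:2604.08416.

\bibitem{MMN} D. Maldonado, K. Moen and V. Naibo, \emph{Weighted multilinear Poincar\'e inequalities for vector fields of H\"ormander type}, Indiana Univ. Math. J. 60 (2011); arXiv:0909.1339.

\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{MZ} N. G. Meyers and W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. 99 (1977), 1345--1360.

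\bibitem{MN} K. Moen and V. Naibo, \emph{Higher-order multilinear Poincar\'e and Sobolev inequalities in Carnot groups}, arXiv:1008.0414.

\bibitem{MPW} K. Myyryl\"ainen, C. P\'erez and J. Weigt, \emph{Weighted fractional Poincar\'e inequalities via isoperimetric inequalities}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{NS} A. Nagel and E. M. Stein, \emph{Differentiable control metrics and scaled bump functions}, J. Differential Geom. 57 (2001), 465--492.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985), 103--147.

\bibitem{Pe} C. P\'erez, \emph{On sufficient conditions for the boundedness of the Hardy-Littlewood maximal operator between weighted $L^p$-spaces with different weights}, Proc. London Math. Soc. 71 (1995), 135--157.

\end{thebibliography}

\end{document}
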